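\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\lbox}{\underline{\dim}_{\mathrm{B}}}
\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Counting words]{Counting words and arithmetical independence between sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11J71; 28A80; 37B10}
\keywords{Independence of sequences, Hausdorff dimension, binary words}

\begin{abstract}
In this paper, we give a short counting proof of a theorem of Yu: the closure of
\[
\{p(n)+2^nd \bmod 1: n\geq 1\}
\]
has Hausdorff dimension one whenever $d$ is real and $p$ is a real polynomial with an irrational coefficient other than the constant term. Earlier proofs rest on the entropy theory of measure-preserving systems. The only outside input here is the uniform version of Weyl's equidistribution theorem, whose short proof is included.
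\end{abstract}

\maketitle

\section{Introduction and background}

In this paper, we use a weighted count of binary words to study the sum of two familiar sequences modulo one. For irrational $\alpha$, the sequence $\{n\alpha \bmod 1\}_{n\geq1}$ is always dense. The sequence $\{2^nd \bmod 1\}_{n\geq1}$ may be finite, dense or fractal, according to the digits of $d$. Can these digits be chosen so that the sum of the two sequences is small? Yu \cite{Yu} showed that, as far as dimension is concerned, they cannot. He expressed this through the following notion.

\begin{defn}
Two sequences $\{x_n\}_{n\geq1}$ and $\{y_n\}_{n\geq1}$ in $[0,1]$, with sets of values $X$ and $Y$, are \emph{arithmetically independent} if
\[
\lbox\{x_n+y_n:n\geq1\}=\min\{1,\lbox X+\lbox Y\}.
\]
\end{defn}

Call a real polynomial $p(n)=a_0+a_1n+\dots+a_kn^k$ \emph{irrational} if $a_1,\dots,a_k$ are not all rational. Our purpose is to reprove the main result of \cite{Yu}.

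\begin{thm}[Yu]\label{main}
For every irrational polynomial $p$ and every $d\in\mathbb{R}$,
\[
\Haus\overline{\{p(n)+2^nd \bmod 1:n\geq1\}}=1.
\]
In particular, $\{p(n)\bmod 1\}_{n\geq1}$ and $\{2^nd\bmod 1\}_{n\geq1}$ are arithmetically independent.
\end{thm}

Yu's proof adapts a method of Wu \cite{Wu}. It combines the unilateral Sinai factor theorem, the disjointness of distal and weakly mixing systems, and the conditional Shannon--McMillan--Breiman theorem. The simplest earlier proof that we know is due to Austin \cite[Section 3]{Au}, who treats $p(n)=n\alpha$ in any integer base. He lifts a measure of maximal entropy to the orbit closure in the two-dimensional torus, disintegrates it over the rotation, and applies the relative Shannon--McMillan--Breiman theorem to the fibres. He concludes with Marstrand's slicing theorem, a dimension inequality for products, and Furstenberg's formula for the dimension of invariant sets.

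The proof below needs none of these results, and it treats all degrees at once. Here is the idea. If the sums $p(m)+2^md$ lie in a small set, then the value of $p(m)$ rules out most candidates for the next few digits of $d$. A block of $L$ consecutive values of $p$ can be described, to a fixed accuracy, with only $O(\log L)$ bits. So the number of words in the expansion of $d$ would have to grow at a smaller exponential rate than it actually does. To allow covers by intervals of different sizes, we give weights to the words and bound the total weight by expanding a single product.

Several ideas come from earlier work. Cutting a long word into pieces prescribed by a finite cover goes back to Furstenberg \cite[Proposition III.1]{F67}. Counting words separately over each approximate orbit of a base system is the idea of Bowen's inequality for the entropy of an extension \cite[Theorem 17]{B71}. Playing the growth rate of the digits against itself follows the outline of Austin's proof, and the integral \eqref{integral} is the computation behind the slicing theorem that he uses. Our contribution is the direct count in Section \ref{count}, which replaces all of the ergodic theory.

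\section{Definitions and notations}

\subsection{The circle}
Let $\T=\mathbb{R}/\mathbb{Z}$, and let $\|x\|$ be the distance from $x$ to the nearest integer. We write $B(c,\rho)=\{x\in\T:\|x-c\|<\rho\}$. Integrals are with respect to Lebesgue measure on $\T$, logarithms are natural, and $|S|$ is the cardinality of $S$.

\subsection{Dimensions}\label{dims}
We write $\Haus$ and $\lbox$ for the Hausdorff and lower box dimensions; see \cite[Chapters 2, 3]{Fa}. If $K\subset\T$ is compact and $\Haus K<s$, then $K$ has finite covers by balls $B(c_j,2^{-n_j})$, with integers $n_j\geq1$, for which $\sum_j2^{-sn_j}$ is arbitrarily small. To see this, enlarge the sets in the definition of Hausdorff measure to open balls of dyadic radius and take a finite subcover.

\subsection{Binary words}
Fix a binary expansion $d\bmod1=0.u_0u_1u_2\dots$, and put
\[
u(m,n)=u_mu_{m+1}\dots u_{m+n-1},\qquad W_n=\{u(m,n):m\geq1\}.
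\]
For a finite word $w$, let $0.w$ be the dyadic rational with digits $w$. Then
\begin{equation}\label{digits}
\|2^md-0.u(m,n)\|\leq2^{-n}.
\end{equation}
The growth rate of the number of words is
\[
\lambda=\limsup_{n\to\infty}|W_n|^{1/n}\in[1,2].
\]

\section{A consequence of Weyl's equidistribution theorem}

From now on, $p$ is an irrational polynomial of degree $k$ and $d$ is a real number. This section proves the following inequality.

\begin{thm}\label{cover}
Suppose that finitely many balls $B(c_j,2^{-n_j})$, with integers $n_j\geq1$, contain all the points $p(m)+2^md\in\T$, $m\geq1$. Then for every $z>0$,
\[
\log(\lambda z)\leq6\sum_j|W_{n_j}|\,(z/2)^{n_j}.
\]
\end{thm}

\subsection{Step One: Blocks of a polynomial sequence}
We use two standard facts: long blocks of values of $p$ are evenly spread, and there are few essentially different blocks. The first is Weyl's theorem \cite{We} in its uniform version \cite{La}. We recall the usual proof for completeness.

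\begin{lma}\label{weyl}
If $F$ is a finite linear combination of indicator functions of arcs in $\T$, then
\[
\frac1L\sum_{i=0}^{L-1}F(p(m+i))\to\int F\qquad\text{as }L\to\infty,\text{ uniformly in }m\in\mathbb{Z}.
\]
\end{lma}

\begin{proof}
We can approximate $F$ in mean, from above and below, by trigonometric polynomials, and non-zero integer multiples of $p$ are irrational. So it suffices to show, for every irrational $p$, that
\[
A(p):=\limsup_{L\to\infty}\ \sup_m\Big|\frac1L\sum_{i=0}^{L-1}\exp\big(2\pi\sqrt{-1}\,p(m+i)\big)\Big|=0.
\]
We induct on the largest $t$ for which $a_t$ is irrational. If $t=1$, let $q$ be a common denominator of $a_2,\dots,a_k$. The sum splits into $q$ geometric series with ratio $\exp(2\pi\sqrt{-1}\,qa_1)\neq1$, so it is bounded independently of $m$ and $L$. If $t\geq2$ and $h\neq h'$ are integers, then the highest irrational coefficient of $p(\cdot+h)-p(\cdot+h')$ is in degree $t-1$. Shifting $m$ by $h$ changes the sum by at most $2|h|$. Averaging over $h=1,\dots,H$ and applying the Cauchy--Schwarz inequality therefore gives
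\[
A(p)^2\leq\frac1{H^2}\sum_{h,h'=1}^HA\big(p(\cdot+h)-p(\cdot+h')\big)=\frac1H
\]
for every $H\geq1$.
\end{proof}

\begin{lma}\label{net}
Let $\delta>0$. There are sets $S_L$ of positive integers, with $|S_L|$ bounded by a polynomial in $L$, such that for all $m,L\geq1$ some $r\in S_L$ satisfies
\[
\|p(m+i)-p(r+i)\|\leq\delta\qquad(0\leq i<L).
\]
\end{lma}

\begin{proof}
Let $b(m)\in[0,1)^{k+1}$ list the coefficients of the polynomial $i\mapsto p(m+i)$, reduced modulo one. Fix an integer $Q\geq(k+1)/\delta$ and divide $[0,1)^{k+1}$ into $(QL^k)^{k+1}$ equal cubes. For each cube containing some $b(r)$ with $r\geq1$, put one such $r$ into $S_L$. If $b(m)$ and $b(r)$ lie in the same cube and $0\leq i<L$, then $\|p(m+i)-p(r+i)\|\leq(k+1)L^k/(QL^k)\leq\delta$.
\end{proof}

\subsection{Step Two: A weighted count of words}\label{count}

\begin{proof}[Proof of Theorem \ref{cover}]
A \emph{label} is a pair $(j,w)$ with $w\in W_{n_j}$, and its \emph{weight} is $z^{n_j}$. We say that the label is \emph{allowed} at $x\in\T$ if
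\[
\|x+0.w-c_j\|\leq3\cdot2^{-n_j}.
\]
Let $F(x)$ be the total weight of the labels allowed at $x$. Each label $(j,w)$ is allowed on an arc of length at most $6\cdot2^{-n_j}$, so
\begin{equation}\label{integral}
\int F\leq6\sum_j|W_{n_j}|\,(z/2)^{n_j}.
\end{equation}

Put $M=\max_jn_j$, and take the sets $S_L$ from Lemma \ref{net} with $\delta=2^{-M}$. A \emph{code} of length $L$ consists of a number $r\in S_L$ and, at each position $i=0,\dots,L-1$, either a blank or one label allowed at $p(r+i)$. Its weight is the product of the weights of its labels. The total weight of all codes of length $L$ is
\begin{equation}\label{total}
\sum_{r\in S_L}\prod_{i=0}^{L-1}\big(1+F(p(r+i))\big)\leq|S_L|\exp\Big(L\int F+o(L)\Big),
\end{equation}
by the inequality $1+x\leq e^x$ and Lemma \ref{weyl}.

We now assign a code to each word $v\in W_L$. Choose $m\geq1$ with $v=u(m,L)$, and choose $r\in S_L$ for this $m$ as in Lemma \ref{net}. Start at $i=0$ and repeat the following step while $i<L$:
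\begin{quote}
Pick $j$ with $p(m+i)+2^{m+i}d\in B(c_j,2^{-n_j})$. Write the label $(j,w)$, where $w=u(m+i,n_j)$, at position $i$. Then increase $i$ by $n_j$.
\end{quote}
All other positions are left blank. The label written at position $i$ is allowed at $p(r+i)$: by \eqref{digits} and the choice of $r$,
\[
\|p(r+i)+0.w-c_j\|\leq\|p(m+i)+2^{m+i}d-c_j\|+2^{-n_j}+2^{-M}\leq3\cdot2^{-n_j}.
\]
Read from left to right, the words in the labels spell $u(m,L')$ for some $L'$ with $L\leq L'<L+M$. Hence the code determines $v$, and its weight is $z^{L'}\geq z^L\min\{1,z\}^M$. Comparing with \eqref{total}, we obtain
\[
|W_L|\,z^L\min\{1,z\}^M\leq|S_L|\exp\Big(L\int F+o(L)\Big).
\]
Take $L$-th roots and let $L\to\infty$, with the cover and $z$ fixed. Since $|S_L|^{1/L}\to1$, we get $\lambda z\leq\exp(\int F)$. Now apply \eqref{integral}.
\end{proof}

\section{On the closure of $\{p(n)+2^nd \bmod 1\}_{n\geq1}$}

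\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be the closure in $\T$ of $\{p(n)+2^nd:n\geq1\}$. Fix $s\in(0,1)$ and choose $z$ with
\[
1<\lambda z<2^{1-s}.
\]
By the second inequality and the definition of $\lambda$, there is $C>0$ such that $|W_n|(z/2)^n\leq C2^{-sn}$ for all $n\geq1$. By Theorem \ref{cover}, every finite cover of $K$ by balls $B(c_j,2^{-n_j})$ with integers $n_j\geq1$ satisfies
\[
\sum_j2^{-sn_j}\geq\frac{\log(\lambda z)}{6C}>0.
\]
The bound does not depend on the cover, so $\Haus K\geq s$ by Section \ref{dims}. As $s<1$ was arbitrary, $\Haus K=1$.

It remains to pass from the circle to the line. Let $E\subset\mathbb{R}$ be the set of values of either $(p(n)+2^nd)\bmod1$ or $(p(n)\bmod1)+(2^nd\bmod1)$. The Lipschitz map $\mathbb{R}\to\T$ sends the compact set $\overline E$ onto $K$, so
\[
1\geq\lbox E=\lbox\overline E\geq\Haus\overline E\geq\Haus K=1.
\]
The first choice of $E$ gives the dimension statement. The second gives arithmetical independence, because $\{p(n)\bmod1\}_{n\geq1}$ is dense by Lemma \ref{weyl} and so has lower box dimension one.
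\end{proof}

\begin{rem}
The proof is unchanged if $2$ is replaced by any integer base $a\geq2$. Taking $p(n)=x+n\alpha$ then recovers the form of the theorem given in \cite[Section 3]{Au}: if $\alpha$ is irrational and $Z\subset\T^2$ is non-empty, closed and forward invariant under $(x,y)\mapsto(x+\alpha,ay)$, then $\Haus\{x+y:(x,y)\in Z\}=1$. Moreover, $p(n)$ can be replaced by any sequence satisfying the conclusions of Lemmas \ref{weyl} and \ref{net}, where $\log|S_L|=o(L)$ is enough.
\end{rem}

\begin{rem}
Conjecture 1.1 of \cite{Yu} asks for more when $p(n)=n\alpha$, namely that $K$ contain an interval. A known result shows that this can fail. By \cite[Theorem 1.1]{BBFKW}, there is $\gamma>0$ such that, for every sequence $\{y_n\}_{n\geq1}$ in $\T$, the set $\{d\in\mathbb{R}:\inf_n\|2^nd-y_n\|>0\}$ is $\gamma$-winning for Schmidt's game. Any countable family of such sets has a common point \cite[Section 3]{BBFKW}. Using the sequences $y_n=q-p(n)$ with $q\in\mathbb{Q}$, we find $d$ for which $K$ contains no rational point, and hence no interval.
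\end{rem}

\end{document}
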